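\documentclass{amsart}
\usepackage[paper=a4paper, margin=2.8cm]{geometry}
\usepackage{amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremM}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionS}{Stratification Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\face}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Vertex Chains and the Duality of Bia{\l}ynicki-Birula Stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic linear functional cuts a convex polytope into cells in two ways, by grouping open faces according to their highest or their lowest vertex. Micha{\l}ek, Monin and Wang proved that if one of these partitions is a stratification, then so is the other. We give a one-page proof, for arbitrary polytopes, which uses only elementary properties of the face lattice.

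As an application, we shorten the proof of their formula for the Chow polynomial of the vertex poset.
\end{abstract}

\maketitle

\section{Introduction}

Fix a convex polytope $P\subset\R^n$ and a linear functional $\ell$ that takes different values at the two ends of each edge. Every nonempty face $F$ then has a single lowest vertex $\min F$ and a single highest vertex $\max F$. Grouping the relative interiors of the faces by $\max F$ gives a partition $O^-$ of $P$, and grouping them by $\min F$ gives a partition $O^+$. A partition is a \emph{stratification} if every cell that meets the closure of another cell lies in that closure.

The purpose of this note is to give a short proof of the following theorem of Micha{\l}ek, Monin and Wang \cite[Theorem~2.22]{MMW}.

\begin{theoremM}[Theorem~\ref{thm:main}]
If one of the partitions $O^-$ and $O^+$ is a stratification, then both are.
\end{theoremM}

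Here $P$ need not be simple or rational, and the closures of the cells need not be faces.

The original proof first shows that the vertices form a graded poset, that opposite cells have complementary dimensions, and that the cell closures of both signs are pure. It then runs an induction on $\dim P$. We need none of these steps. Instead, for a set $C$ of vertices lying on a monotone path, we consider the smallest face $\face{C}$ containing $C$. Every face has this form (Lemma~\ref{lem:span}). It follows that $O^-$ is a stratification exactly when $\max\face{C}\in C$ for all such $C$, and $O^+$ is one exactly when $\min\face{C}\in C$ for all such $C$ (Lemma~\ref{lem:criterion}). The new step is to pass directly between these two conditions. If $C$ is a smallest counterexample to the second, then $\face{C}$ has a facet avoiding both $\min\face{C}$ and $\max\face{C}$, and this facet yields a counterexample to the first.

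The same point of view helps with the second result of \cite{MMW}, which identifies the Chow polynomial of the vertex poset with the $h$-polynomial of a dual monotone path polytope. We include it as an application (Theorem~\ref{thm:chow}).

\subsection*{Geometric motivations and earlier work}
For a lattice polytope, $O^\pm$ are the moment map images of the two Bia{\l}ynicki-Birula decompositions \cite{BB} of the associated toric variety. Knutson \cite{Knu} attached to such a decomposition a simplicial complex of \emph{closure chains}. He observed that it is a pulling triangulation in the toric case, and that it is the order complex of the fixed points when the decomposition is a stratification \cite[Section~1.2]{Knu}.

Our two lemmas belong to this circle of ideas. Lemma~\ref{lem:span} is the usual construction of one simplex of a pulling triangulation. The ``only if'' half of Lemma~\ref{lem:criterion} is a form of Knutson's second observation, and is essentially \cite[Lemma~2.11]{MMW}. The device of separating a face from a vertex by a facet also appears in \cite[Lemmas~2.12 and~2.20]{MMW}. These references are given for credit only; no result of \cite{Knu} or \cite{MMW} is assumed.

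\subsection*{Organization of the paper}
Section~\ref{sec:chains} contains the complete proof of the main theorem. Section~\ref{sec:chow} gives the application to monotone path polytopes and Chow polynomials.

\vskip7pt
Gonzales and Lowen \cite[Corollary~D]{GL} obtained the corresponding duality for smooth complete varieties with finitely many fixed points, independently of \cite{MMW}, from a criterion on the dimensions of cells. Among polytopes their result covers the smooth ones. Our argument does not address non-toric varieties.

\section{Polytopes, chains, stratifications}\label{sec:chains}

\subsection{Faces spanned by chains}
Let $P$ and $\ell$ be as in the introduction. All faces are understood to be nonempty, and $P$ is a face of itself.

\begin{definition}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item For a vertex $v$, the cell $O^-(v)$ is the union of the relative interiors of the faces $F$ with $\max F=v$. Its closure, which is the union of these faces, is denoted by $F^-(v)$. Using $\min$ in place of $\max$ defines $O^+(v)$ and $F^+(v)$.
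\item We write $v\preceq w$ if $w$ can be reached from $v$ along a sequence of edges, possibly empty, on which $\ell$ increases. A \emph{chain} is a nonempty set of vertices that is totally ordered by $\preceq$. Its consecutive elements need not be adjacent.
\item For a chain $C$, we denote by $\face{C}$ the smallest face containing $C$.
\end{enumerate}
\end{definition}

We use three textbook facts; see \cite[Lectures~2 and~3]{Zie}.
\begin{enumerate}[label=(F\arabic*)]
\item Every vertex $v$ of a face $F$ satisfies $\min F\preceq v\preceq\max F$. Indeed, a vertex that is not optimal in $F$ has an improving edge in $F$.
\item A face that meets the relative interior of a face $F$ contains $F$.
\item If $E\subseteq F$ are faces and $v$ is a vertex of $F$ outside $E$, then some facet of $F$ contains $E$ and avoids $v$. Indeed, $E$ is an intersection of facets of $F$.
\end{enumerate}

\begin{lemma}\label{lem:span}
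Every face $F$ contains a chain $C$ with the same affine hull as $F$. In particular, $F=\face{C}$.
\end{lemma}
\begin{proof}
This is clear if $F$ is a vertex. Otherwise, take a facet of $F$ avoiding $\max F$, choose a chain for this facet by induction, and add $\max F$ to it. The result is a chain by (F1).
\end{proof}

\begin{lemma}\label{lem:criterion}
The partition $O^-$ is a stratification if and only if $\max\face{C}\in C$ for every chain $C$. Likewise, $O^+$ is a stratification if and only if $\min\face{C}\in C$ for every chain $C$.
\end{lemma}
\begin{proof}
The second statement is the first one for $-\ell$.

Let $O^-$ be a stratification. If an edge goes up from $v$ to $w$, then $v\in O^-(v)\cap F^-(w)$, so $F^-(v)\subseteq F^-(w)$. Hence
\begin{equation}\label{eq:monotone}
v\preceq w\quad\Longrightarrow\quad F^-(v)\subseteq F^-(w).
\end{equation}
For a chain $v_0\prec\dots\prec v_k$ we show that $\max\face{v_0,\dots,v_k}=v_k$. This is trivial for $k=0$. For $k>0$, induction and \eqref{eq:monotone} give $\face{v_0,\dots,v_{k-1}}\subseteq F^-(v_{k-1})\subseteq F^-(v_k)$. By (F2), a single face $G$ with $\max G=v_k$ contains $\face{v_0,\dots,v_{k-1}}$. Then $v_k\in\face{v_0,\dots,v_k}\subseteq G$, which proves the claim.

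Conversely, assume the condition on chains, and let $O^-(v)$ meet $F^-(w)$. By (F2), the vertex $v$ lies in a face with maximum $w$, so $v\preceq w$ by (F1). Take any face $F$ with $\max F=v$ and write $F=\face{C}$ by Lemma~\ref{lem:span}. Then $C\cup\{w\}$ is a chain with greatest element $w$, so $\max\face{C\cup\{w\}}=w$. Thus $F\subseteq\face{C\cup\{w\}}\subseteq F^-(w)$, and therefore $O^-(v)\subseteq F^-(w)$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{thm:main}
If one of the partitions $O^-$ and $O^+$ is a stratification, then both are.
\end{theorem}
\begin{proof}
Suppose not. Changing the sign of $\ell$ if necessary, we may assume that $O^-$ is a stratification and $O^+$ is not. By Lemma~\ref{lem:criterion} there is a chain $C$ with $\min\face{C}\notin C$. Choose one with the fewest elements, and put
\[
F=\face{C},\qquad s=\min F,\qquad t=\max F.
\]
Then $s\notin C$, whereas $t\in C$ by Lemma~\ref{lem:criterion}. In particular, $s\neq t$ and $C\neq\{t\}$.

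By the choice of $C$, the lowest vertex of the face $\face{C\setminus\{t\}}\subseteq F$ belongs to $C$, so this face avoids $s$. By (F3), some facet $G$ of $F$ contains $C\setminus\{t\}$ and avoids $s$. It also avoids $t$, because no proper face of $F$ contains $C$.

Write $G=\face{D}$ for a chain $D$, using Lemma~\ref{lem:span}. Then $D\cup\{s\}$ is a chain by (F1), and $\face{D\cup\{s\}}=F$ because $G$ is a facet of $F$ avoiding $s$. But $t=\max F$ is not in $D\cup\{s\}$. By Lemma~\ref{lem:criterion}, this contradicts the assumption that $O^-$ is a stratification.
\end{proof}

\begin{remark}
The functional entered the proof only through the orientation of the edges and (F1). The theorem therefore holds for every acyclic orientation of the graph of $P$ in which each face has exactly one source and one sink.
\end{remark}

\begin{example}
Let $\ell$ be the first coordinate on $\R^3$. Let $P$ be the pyramid with apex $p=(2,0,1)$ over the quadrilateral with vertices $s=(0,0,0)$, $a_\pm=(1,\pm1,0)$ and $t=(3,0,0)$. A chain either contains $t$ or lies in one of the two triangular faces $sa_\pm p$. In both cases $\max\face{C}\in C$, so $O^-$ and $O^+$ are stratifications. Here $F^-(p)$ is the union of the two triangles. Thus the theorem does apply to polytopes whose cell closures are not all faces.
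\end{example}

We record one consequence for use in the next section.

\begin{corollary}\label{cor:independent}
If $O^-$ is a stratification, then every chain is affinely independent.
\end{corollary}
\begin{proof}
Let $v_0\prec\dots\prec v_k$ and $1\le i\le k$. By Lemma~\ref{lem:criterion}, the face $\face{v_0,\dots,v_{i-1}}$ has maximum $v_{i-1}$, so it avoids $v_i$. So does its affine hull, since a face is the intersection of its affine hull with $P$.
\end{proof}

\section{Monotone path polytopes and Chow polynomials}\label{sec:chow}

In this section $\dim P\geq1$, and we work under the hypothesis of \cite[Theorem~4.13]{MMW}.

\begin{assumptionS}
The partition $O^-$ is a stratification, and all the sets $F^\pm(v)$ are faces.
\end{assumptionS}

This assumption passes to each face $Q$ of $P$. Indeed, a chain of $Q$ is a chain of $P$, so the criterion of Lemma~\ref{lem:criterion} is inherited, and the cell closures of $Q$ are the faces $F^\pm(v)\cap Q$ for the vertices $v$ of $Q$. By Theorem~\ref{thm:main}, we may apply \eqref{eq:monotone} to both $\ell$ and $-\ell$. Hence
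\begin{equation}\label{eq:both}
v\preceq w\quad\Longrightarrow\quad F^-(v)\subseteq F^-(w)\ \text{ and }\ F^+(w)\subseteq F^+(v).
\end{equation}

\subsection{Faces of the monotone path polytope}
For a polytope $Q$, let $L(Q)$ be the linear space parallel to its affine hull, and put $Q_c=Q\cap\{\ell=c\}$.

\begin{definition}
A \emph{string} in $P$ is a sequence $(F_1,\dots,F_k)$ of positive-dimensional faces with
\[
\min F_1=\min P,\qquad \max F_i=\min F_{i+1}\quad(1\le i<k),\qquad \max F_k=\max P.
\]
A linear functional \emph{exposes} the string if, for each $c\in\ell(P)$, its set of minimizers on $P_c$ is $P_c\cap(F_1\cup\dots\cup F_k)$. The string is \emph{coherent} if some functional exposes it.
\end{definition}

The \emph{monotone path polytope} is the Minkowski integral $\CH(P)=\int_{\ell(P)}P_c\,dc$; we omit the customary scaling factor. We need its basic description, due to Billera and Sturmfels.

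\begin{theorem}[{\cite{BS}}]\label{thm:BS}
The set $\CH(P)$ is a polytope with $L(\CH(P))=L(P)\cap\ker\ell$. The map
\[
(F_1,\dots,F_k)\longmapsto\CH(F_1)+\dots+\CH(F_k)
\]
is a bijection from the coherent strings in $P$ to the faces of $\CH(P)$.
\end{theorem}

\begin{lemma}\label{lem:direct}
For every string $(F_1,\dots,F_k)$, the sum $L(F_1)+\dots+L(F_k)$ is direct.
\end{lemma}
\begin{proof}
Choose a chain in each $F_i$ as in Lemma~\ref{lem:span}, and include $\min F_i$ and $\max F_i$ in it. These chains concatenate to a single chain, whose consecutive differences are linearly independent by Corollary~\ref{cor:independent}. The differences within the $i$-th piece span $L(F_i)$.
\end{proof}

The next statement is \cite[Theorem~3.9]{MMW}. We keep the induction on $k$ used there, but replace the classification of the facets of $\CH(P)$ by an explicit functional. It comes from a splitting of the tangent cone that is also noted in the proof of \cite[Lemma~3.16]{MMW}.

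\begin{proposition}\label{prop:coherent}
Every string $(F_1,\dots,F_k)$ is coherent, and the corresponding face of $\CH(P)$ has dimension $\sum_i(\dim F_i-1)$.
\end{proposition}
\begin{proof}
Once coherence is known, the dimension is given by Theorem~\ref{thm:BS} and Lemma~\ref{lem:direct}. We prove coherence by induction on $k$. For $k=1$, take a functional whose set of minimizers on $P$ is $F_1$.

For $k>1$, translate $P$ so that $v=\max F_1$ is the origin, and put $A=F^-(v)$ and $B=F^+(v)$. By \eqref{eq:both}, the sequences $(A,B)$, $(F_1)$ and $(F_2,\dots,F_k)$ are strings in $P$, $A$ and $B$, respectively. Each edge at $v$ lies in $A$ or in $B$, so $P\subseteq\cone(A)+\cone(B)$. By Lemma~\ref{lem:direct}, we have $L(P)=L(A)\oplus L(B)$.

Define $\nu(a+b)=\ell(b)$ for $a\in L(A)$ and $b\in L(B)$. If $a+b\in P$, then $\ell(a)\le0\le\ell(b)$, with equality only for $a=0$ and for $b=0$, respectively. Hence, on $P$,
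\[
\nu\geq0\ \text{ with equality exactly on }A,\qquad
\nu\geq\ell\ \text{ with equality exactly on }B.
\]
Using the first inequality for $c\le0$ and the second for $c\geq0$, we see that $\nu$ exposes $(A,B)$.

By induction, there are functionals $\mu_A$ exposing $(F_1)$ in $A$ and $\mu_B$ exposing $(F_2,\dots,F_k)$ in $B$. Put $\mu(a+b)=\mu_A(a)+\mu_B(b)$. For small $\varepsilon>0$, minimizing $\nu+\varepsilon\mu$ on $P_c$ amounts to minimizing first $\nu$ and then $\mu$. One $\varepsilon$ works for all $c$, because the slices $P_c$ have only finitely many normal fans. Thus any linear extension of $\nu+\varepsilon\mu$ to $\R^n$ exposes $(F_1,\dots,F_k)$.
\end{proof}

\subsection{Chow polynomials of the vertex poset}
Following \cite{MMW}, consider the element $\kappa$ of the incidence algebra of $\preceq$ over $\mathbb Z[x]$ given by
\[
\kappa_{vw}=\sum_{\min F=v,\ \max F=w}(x-1)^{\dim F}.
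\]
Put $\overline\kappa_{vv}=-1$, and $\overline\kappa_{vw}=\kappa_{vw}/(x-1)$ for $v\prec w$. The \emph{Chow polynomials} of Ferroni, Matherne and Vecchi \cite{FMV} are the entries of $H=-\overline\kappa^{\,-1}$. Their definition is made for kernels, but the formula makes sense, and the theorem below holds, whether or not $\kappa$ is a kernel.

For a polytope $R$, the $h$-polynomial of the dual polytope, defined from its face numbers, is
\[
h_{R^*}(x)=\sum_{\Phi\text{ face of }R}(x-1)^{\dim\Phi}.
\]
By convention, the monotone path polytope of a point is a point. What remains is the count in \cite[Theorem~4.13]{MMW}, which we write as a geometric series.

\begin{theorem}\label{thm:chow}
Under the Stratification Assumption, let $v\preceq w$ and $Q=F^+(v)\cap F^-(w)$. Then $H_{vw}=h_{\CH(Q)^*}$.
\end{theorem}
\begin{proof}
Both sides equal $1$ if $v=w$, so let $v\prec w$. By \eqref{eq:both}, the face $Q$ has minimum $v$ and maximum $w$, and it contains every face $F$ with $v\preceq\min F$ and $\max F\preceq w$. Write $\overline\kappa=N-\delta$, where $\delta$ is the identity of the incidence algebra. Then $N$ is nilpotent and $H=\delta+N+N^2+\cdots$. Expanding the products gives
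\[
H_{vw}=\sum_{(F_1,\dots,F_k)\text{ string in }Q}(x-1)^{\sum_i(\dim F_i-1)}.
\]
By Theorem~\ref{thm:BS} and Proposition~\ref{prop:coherent}, applied to $Q$, this sum is $h_{\CH(Q)^*}$.
\end{proof}

\end{document}
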